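\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Thresholds for individual orientations of Hamilton cycles in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an oriented cycle $C$ on $n$ vertices, let $f(C)$ be the least minimum semidegree that forces a copy of $C$ in an $n$-vertex oriented graph. Wang, Wang and Zhang proved that the maximum of $f(C)$ is $\lceil(3n-1)/8\rceil$ for large $n$. We determine $f(C)$ exactly whenever it exceeds $(3/8-c)n$, where $c>0$ is an absolute constant. The answer depends on the number of directed paths needed to cover $C$ and on the length of its longest antidirected subpath. We also prove that $f(C)=(1/3+o(1))n$ for almost all orientations, and that no orientation has an asymptotically smaller threshold. Finally, we show that the natural common generalization of these two results is false.
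\end{abstract}

\maketitle

\noindent{\bf Keywords:} Orientation, Hamilton cycle, semidegree, fractional embedding, absorption

\section{Introduction}

An \emph{oriented graph} is obtained from a simple graph by giving each edge a direction. Its \emph{minimum semidegree} $\delta^0(G)$ is the smallest indegree or outdegree of a vertex. A path or cycle is \emph{directed} if its edges all point the same way along it, and \emph{antidirected} if their directions alternate. Further notation is in Section~\ref{S-not}.

In general digraphs, the semidegree needed for a Hamilton cycle hardly depends on its orientation. Ghouila-Houri \cite{GH} proved that $n/2$ suffices for the directed cycle. For large $n$, DeBiasio and Molla \cite{DM} showed that the antidirected cycle needs $n/2+1$, and DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT} showed that $n/2$ suffices for all the others. In oriented graphs, Keevash, K\"uhn and Osthus \cite{KKO} found the threshold $\lceil(3n-4)/8\rceil$ for the directed cycle, matching a construction of H\"aggkvist \cite{H}. For arbitrary orientations, the bound $(5/12+o(1))n$ of H\"aggkvist and Thomason \cite{HT} was lowered to $(3/8+o(1))n$ by Kelly \cite{Kelly}, and then made exact by Wang, Wang and Zhang.

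\begin{theorem}[\cite{WWZ}]\label{T-WWZ}
For large $n$, every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3n-1)/8$ contains every orientation of a Hamilton cycle.
\end{theorem}

For an oriented cycle $C$ on $n$ vertices, let $f(C)$ be the least integer $d$ such that every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge d$ contains $C$. It is shown in \cite{WWZ} that $f(C)=\lceil(3n-1)/8\rceil$ if $C$ has an antidirected subpath on more than $3n/4+3$ vertices, and that $f(C)\le\lceil(3n-4)/8\rceil$ if $C$ has few sinks. To our knowledge, no smaller upper bound was known for any orientation. We show that, in contrast to the digraph case, $f(C)$ depends substantially on $C$.

A vertex of $C$ is \emph{normal} if it is neither a sink nor a source. The normal vertices cut $C$ into antidirected \emph{segments}. If these have $e_1,e_2,\dots$ edges, put
\[
a(C)=\max_i e_i,\qquad p(C)=\sum_i\lfloor e_i/2\rfloor .
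\]
For the antidirected cycle, put $a(C)=n$ and $p(C)=n/2$. Unless $C$ is directed, $p(C)$ is the least number of disjoint directed paths that cover $V(C)$. Throughout, $r\in\{0,1\}$ satisfies $r\equiv n\pmod 2$. Define
\[
g(C)=\max\left\{\left\lceil\frac{3(n-p(C))-4}{8}\right\rceil,\
\min\left\{\left\lceil\frac{a(C)-r}{2}\right\rceil,\left\lceil\frac{3n-1}{8}\right\rceil\right\}\right\}.
\]

\begin{theorem}\label{T-exact}
There exist $c>0$ and $n_0$ such that every oriented cycle $C$ on $n\ge n_0$ vertices satisfies
\[
g(C)\le f(C)\le\max\{g(C),(3/8-c)n\}.
\]
In particular, $f(C)=g(C)$ whenever either of them exceeds $(3/8-c)n$.
\end{theorem}

This contains Theorem~\ref{T-WWZ} and the theorem of Keevash, K\"uhn and Osthus. We use Theorem~\ref{T-WWZ} only for the antidirected cycle. For example, $(3n-4)/8$ suffices whenever $a(C)\le 3n/4-1$. Starting from the directed cycle, the threshold drops by exactly three each time $p(C)$ grows by eight, as long as $p(C)\le cn$.

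Our second theorem reaches far below $3n/8$. Let
\[
\psi(t)=\frac{3(1-t)}{8-6t},
\]
which decreases from $\psi(0)=3/8$ to $\psi(1/3)=1/3$.

\begin{theorem}\label{T-asym}
For every $\eta>0$ there exist $\gamma>0$ and $n_0$ such that the following holds for all $t\in[0,1/3]$. If $C$ is an oriented cycle on $n\ge n_0$ vertices with $p(C)\ge tn$ and $a(C)\le\gamma n$, then $f(C)\le(\psi(t)+\eta)n$.
\end{theorem}

\begin{corollary}\label{C-random}
All but $o(2^n)$ of the orientations $C$ of the $n$-cycle satisfy $f(C)=(1/3+o(1))n$.
\end{corollary}

These results suggest that $f(C)=\max\{n/3,g(C)\}+o(n)$ for every $C$. The following proposition gives the lower bounds claimed above and disproves this formula.

\begin{proposition}\label{P-lower}
Let $C$ be an oriented cycle on $n$ vertices, where $n$ is large.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $f(C)\ge\max\{\lfloor n/3\rfloor,g(C)\}$.
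\item If $14\mid n$ and $C$ changes direction after every seventh edge, then $f(C)\ge\lfloor 33n/98\rfloor$, although $g(C)=9n/28+O(1)<n/3$.
\end{enumerate}
\end{proposition}

Recent work has extended the $3n/8$ theorems in other directions, namely to Ore-type conditions for the directed and antidirected cycles \cite{Chang,Cai} and to spanning trees of bounded degree \cite{ASS}. The term $a(C)/2$ in $g(C)$ parallels the theorem of Gao and Lo \cite{GL} that minimum semidegree $k$ forces an antidirected path with $2k-1$ edges.

\medskip
\noindent{\bf Organization.} Sections~\ref{S-not}--\ref{S-prep} contain notation, a sketch of the proofs and tools. Section~\ref{S-str} concerns the structure of the host graph. Cycles with few and with many sinks are embedded in Sections~\ref{S-few} and~\ref{S-many}. The main results are deduced in Section~\ref{S-main}, and Section~\ref{S-rem} lists open problems. Proposition~\ref{P-lower} is proved in the appendix.

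\section{Notation}\label{S-not}

We write $N^+(v)$ and $N^-(v)$ for the outneighborhood and inneighborhood of $v$, and $e(A,B)$ for the number of edges from $A$ to $B$. The constants implicit in $O(\cdot)$ are absolute, and we ignore rounding where it is immaterial. A \emph{turn} is a sink or a source, and $\sigma(C)$ is the number of sinks of $C$.

The \emph{split graph} $B(G)$ is the bipartite graph with two \emph{ports} $v^+,v^-$ for each vertex $v$ of $G$ and an edge $u^+v^-$ for each edge $uv$ of $G$. We say that $uv$ \emph{uses} the ports $u^+$ and $v^-$. An antidirected path of $G$ lies in one component of $B(G)$.

A \emph{coloring} $\chi$ of $G$ gives each port the color $0$ or $1$. We identify it with the partition $(W,X,Y,Z)$ of $V(G)$ in which $(\chi(v^-),\chi(v^+))$ equals $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$, respectively. Then
\begin{equation}\label{E-surplus}
|Z|-|X|=|\{v:\chi(v^-)=1\}|-|\{v:\chi(v^+)=1\}|.
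\end{equation}
Interchanging the colors swaps $W$ with $Y$ and $X$ with $Z$. As in \cite{WWZ}, an edge $uv$ is \emph{special} if $\chi(u^+)\ne\chi(v^-)$. The other edges follow the digraph $H$ on $\{W,X,Y,Z\}$ that consists of the cycle $WXYZW$, loops at $W$ and $Y$, and the edges $XZ$ and $ZX$. A \emph{labeling} of a cycle or forest is a homomorphism to $H$, or equivalently a coloring without special edges.

Suppose that $C$ is not antidirected. The components of $B(C)$ are the segments, together with one isolated \emph{free port} for each turn. A labeling is thus an arbitrary choice of colors for the segments and the free ports. Call a component \emph{positive} if it has more ports $v^+$ than ports $v^-$, and \emph{negative} if it has fewer. A maximum matching of $B(C)$ has $\sum_i\lceil e_i/2\rceil=n-p(C)$ edges, so there are $p(C)$ components of each sign. The free port of each sink is positive, and each positive segment has a sink in its interior. Hence
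\begin{equation}\label{E-sinks}
\sigma(C)\le p(C)\le2\sigma(C).
\end{equation}

To \emph{wind} an oriented path around a directed cycle is to map its first vertex to a uniformly random vertex of the cycle, and then to step forwards or backwards as its edges dictate. The image of every vertex is then uniformly distributed. This device is used in \cite{Kelly,Taylor,WWZ}.

\section{Proof sketch}\label{S-sketch}

The two terms of $g(C)$ correspond to two obstructions in $B(G)$. Its maximum matching may be smaller than that of $B(C)$, or it may be disconnected with components too small for a segment of $C$.

\subsection{$C$ has few sinks}
Here we may assume that $G$ is close to a blow-up of $H$ with equal parts. The difficulty is the difference $|Z|-|X|$. The cycle itself can account for any difference up to $p(C)$, and the degree condition supplies special edges for the rest. The long directed subpaths of $C$ then let us match all four class sizes exactly.

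\subsection{$C$ has many sinks}
The main new step is to spread $C$ evenly over a reduced oriented graph $R$ that need not have a $1$-factor. By duality, it is enough to find a homomorphism of at least average weight for every weighting of $V(R)$. If some directed cycle has at least average weight, we wind around it. Otherwise we find a heavy vertex $z$ whose inneighborhood and outneighborhood both contain cycles that are not too light. We send about $p(C)$ vertices of $C$ to $z$ and wind the rest around these two cycles. The embedding is completed by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with absorbers that exchange embedded vertices in the spirit of \cite{BMPP,KM}.

This argument fails only when $B(G)$ is disconnected and $C$ has a segment of linear length. In that case we cover $Y$ first and embed one long segment last.

\section{Preparation}\label{S-prep}

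\subsection{Embedding tools}

\begin{theorem}[\cite{Kelly}]\label{T-Kelly}
Let $1/n\ll\eta$. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3/8+\eta)n$ contains every orientation of a Hamilton cycle, and hence every union of disjoint oriented paths with at most $n$ vertices in total.
\end{theorem}

\begin{lemma}\label{L-MM}
Let a bipartite graph have classes of sizes $q$ and $q'\in\{q,q+1\}$ and minimum degree at least $q/2+3$. Let $u\ne v$ lie in different classes if $q'=q$, and in the larger class otherwise. Then some Hamilton path joins $u$ and $v$.
\end{lemma}

\begin{proof}
If $q'=q+1$, delete $u$ and replace it by a neighbor. So assume that $q'=q$ and that the minimum degree is at least $q/2+2$. Moon and Moser \cite{MM} proved that a balanced bipartite graph is Hamiltonian if all degrees exceed half the size of a class. Hence the graph without $u,v$ has a Hamilton cycle. By counting, some neighbor of $u$ is followed on this cycle by a neighbor of $v$, which gives the path.
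\end{proof}

A bipartite graph with classes $A,B$ is \emph{$\eps$-regular} if its density changes by less than $\eps$ on passing to any subsets of sizes at least $\eps|A|$ and $\eps|B|$. We use the oriented form \cite{KellyKO} of the Diregularity Lemma \cite{AS}.

\begin{lemma}\label{L-reg}
Let $1/n\ll1/k_0\ll\eps\ll\varrho\ll1$ and let $G$ be an $n$-vertex oriented graph. There are $k\le k_0$ disjoint clusters of a common size $q\ge(1-\eps)n/k$, and an oriented graph $R$ on the clusters with $\delta^0(R)\ge(\delta^0(G)/n-2\varrho)k$, such that for every edge $V_iV_j$ of $R$ the edges of $G$ from $V_i$ to $V_j$ contain an $\eps$-regular bipartite graph on $V_i,V_j$ of density at least $\varrho$.
\end{lemma}

\begin{lemma}\label{L-greedy}
In this setting, fix a homomorphism to $R$ from an oriented path $v_1\cdots v_m$ with $m\le\eps q$. Let $T_j$ be a set of at least $\varrho q$ vertices in the cluster of $v_j$. Then the path has at least $(\varrho^2q/2)^m$ embeddings with each $v_j$ in $T_j$.
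\end{lemma}

\begin{proof}
For $j=m-1,\dots,1$, delete from $T_j$ the at most $\eps q$ vertices that have fewer than $(\varrho-\eps)|T_{j+1}|$ neighbors of the required direction in what is left of $T_{j+1}$. Then embed $v_1,\dots,v_m$ in order.
\end{proof}

\subsection{Two lemmas for $C$}

In both lemmas, $C$ is an oriented $n$-cycle that is not antidirected, and $p=p(C)$.

\begin{lemma}\label{L-label}
\begin{enumerate}[label=\upshape(\roman*)]
\item For every $0\le j\le p$, there is a labeling of $C$ with no $X$ and exactly $j$ labels $Z$, in which every vertex labeled $Y$ is a source.
\item If $\rho\ge1$ and $n\le(1+2\rho)p$, there is a random labeling of $C$ with no $X$ and exactly $p$ labels $Z$, in which $W$ and $Y$ each occur at most $\rho p$ times in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give color $1$ to $j$ negative components, taking isolated ports first, and give color $0$ to everything else. If $v^+$ has color $1$, then it is an inner vertex of a negative segment. So $v$ is a source, and $v^-$ has color $1$ as well. Thus $X$ does not occur, and \eqref{E-surplus} counts the labels $Z$.

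(ii) By (i) with $j=p$ and \eqref{E-sinks}, some labeling uses $Y$ at most $p$ times. Applying this to the reverse of $C$ and swapping $W$ with $Y$ gives one that uses $W$ at most $p$ times. In both, $W$ and $Y$ together occur $n-p\le2\rho p$ times. A suitable mixture of the two works.
\end{proof}

\begin{lemma}\label{L-cut}
Given $K$, call a segment \emph{long} if it has at least $K$ edges. There is a nonempty set $N$ of at most $3n/K+1$ normal vertices that cuts $C$ into the long segments and further \emph{short arcs} with at most $2K$ edges each.
\end{lemma}

\begin{proof}
Start with the ends of the long segments, or with one normal vertex if there is no long segment. Along the remaining arcs, repeatedly add the first normal vertex at distance at least $K$ from the previous cut.
\end{proof}

\section{The structure of $G$}\label{S-str}

If $\delta^0(G)\ge d$, then an independent set of the oriented graph $G$ has at most $n-2d$ vertices. So if $d>n/3$, every set of $d$ vertices spans an edge, and $B(G)$ has at most two components. The next inequalities are the counting behind the constant $3/8$ in \cite{KellyKO,KKO}.

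\begin{lemma}\label{L-basic}
Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)\ge d>n/3$. Let $(W,X,Y,Z)$ be a partition such that $W\cup Z$ and $Y\cup Z$ are nonempty and $e(W\cup Z,Y\cup Z)=0$. Then
\begin{equation}\label{E-basic}
|W|+2|X|\ge2d,\qquad |Y|+2|X|\ge2d,\qquad |Z|\le n-2d.
\end{equation}
The first inequality is strict if $W\ne\emptyset$, and the second if $Y\ne\emptyset$. Moreover $|Z|-|X|\le n-8d/3$, and $|X|>|Z|$ if $\max\{|W|,|Y|\}\ge d$.
\end{lemma}

\begin{proof}
If $W\ne\emptyset$, some vertex of $W$ has outdegree at most $(|W|-1)/2+|X|$. If $W=\emptyset$, all outneighbors of $Z$ lie in $X$, so $|X|\ge d$. The second inequality is symmetric, and the third holds as $Z$ is independent. Adding the first two inequalities to twice $n-|Z|\ge2d$ gives $3(n+|X|-|Z|)\ge8d$. Finally, if $|W|\ge d$ or $|Y|\ge d$, then $n\ge d+(2d-2|X|)+|X|+|Z|$, so $|X|-|Z|\ge3d-n>0$.
\end{proof}

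\begin{lemma}\label{L-disc}
Let $G$ be an $n$-vertex oriented graph with $\delta^0(G)=d>n/3$ and $B(G)$ disconnected. Color the two components $0$ and $1$ so that $|Y|\le|W|$. Then $8d\le3n-2$ and $n-|Y|\ge2d+1+r$.

If $d\ge(3/8-c)n$, then every class has size $n/4+O(cn)$. Moreover, for each edge $JJ'$ of $H$, every vertex of $J$ has $\theta n/4+O(cn)$ outneighbors in $J'$, and every vertex of $J'$ has $\theta n/4+O(cn)$ inneighbors in $J$. Here $\theta=1$ for the edges of $WXYZW$, and $\theta=1/2$ for the other edges.
\end{lemma}

\begin{proof}
The sets $W\cup Z$ and $X\cup Y$ have size at least $d$, so each spans an edge. Hence $W,Y\ne\emptyset$. Put $x=\min\{|X|,|Z|\}$. Applying Lemma~\ref{L-basic} before and after interchanging the colors gives
\[
|W|,|Y|\ge2d-2x+1,\qquad |X|,|Z|\le n-2d.
\]
So $n\ge4d-2x+2\ge8d-2n+2$, and $n-|Y|\ge|W|+2x\ge2d+1$. If $n-|Y|=2d+1$, then $|X|=|Z|$ and $|W|=2d-2x+1=|Y|$, so $n$ is even.

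If $d\ge(3/8-c)n$, these inequalities give the class sizes. Each vertex has no neighbor in one of the classes, so it is adjacent to all but $O(cn)$ vertices of the other three. This settles the edges of $WXYZW$. The remaining estimates follow as all indegrees and outdegrees are at least $d$.
\end{proof}

\begin{definition}
Given a partition $(W,X,Y,Z)$ and $\eps>0$, a vertex is \emph{good} if it sends edges to all but $\eps n$ vertices of the next class in $WXYZW$, receives edges from all but $\eps n$ vertices of the previous class, and, if it lies in $W$ or $Y$, has indegree and outdegree at least $(1/8-\eps)n$ inside its class. Other vertices are \emph{bad}. The partition is \emph{$\eps$-extremal} if all classes have size $(1/4\pm\eps)n$, at most $\eps n$ vertices are bad, and $e(X,Z),e(Z,X)\ge(1/32-\eps)n^2$.
\end{definition}

The following lemma is the stability theorem \cite[Theorem~5.1]{WWZ}, whose ideas go back to \cite{KKO}, combined with Taylor's theorem \cite{Taylor} on Hamilton cycles in robust outexpanders.

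\begin{lemma}[\cite{Taylor,WWZ}]\label{L-stab}
Let $1/n\ll\xi\ll\eps$. Every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3/8-\xi)n$ contains every orientation of a Hamilton cycle or has an $\eps$-extremal partition.
\end{lemma}

\section{$C$ has few sinks}\label{S-few}

\begin{theorem}\label{T-few}
Let $1/n\ll\xi\ll1$. Let $C$ be an oriented $n$-cycle with $p=p(C)\le\xi n$. Then every $n$-vertex oriented graph $G$ with $\delta^0(G)\ge(3(n-p)-4)/8$ contains $C$.
\end{theorem}

Fix $\xi\ll\eps\ll1$, and let $G$ and $C$ be as in the theorem. By Lemma~\ref{L-stab}, it suffices to prove the following two lemmas.

\begin{lemma}\label{L-adapt}
If $G$ has an $\eps^2$-extremal partition, then it has an $\eps$-extremal partition such that
\begin{enumerate}[label=\upshape\textbf{(P\arabic*)}]
\item every port has at least $n/200$ neighbors of its own color in $B(G)$;
\item $|Z|\ge|X|$, and there is a set $M$ of $\max\{|Z|-|X|-p,0\}$ vertex-disjoint edges from $W\cup Z$ to $Y\cup Z$.
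\end{enumerate}
\end{lemma}

\begin{lemma}\label{L-fill}
If $G$ has an $\eps$-extremal partition satisfying {\upshape(P1)} and {\upshape(P2)}, then $G$ contains $C$.
\end{lemma}

\subsection{Proof of Lemma \ref{L-adapt}}

We adapt the argument used for $p=0$ in \cite{KKO,WWZ}. Give each port of a bad vertex the majority color of its neighbors. Interchange the colors if necessary, so that $|Z|\ge|X|$. While $|Z|-|X|>p$ and some port $v^+$ of color $0$ or $v^-$ of color $1$ has at least $n/100$ neighbors of the other color, recolor that port. By \eqref{E-surplus}, each step lowers $|Z|-|X|$ by one. So only $O(\eps^2n)$ ports change color, and the final partition is $\eps$-extremal and satisfies (P1).

Suppose that (P2) fails. Then $|Z|-|X|=p+j$ with $j\ge1$, and the edges from $W\cup Z$ to $Y\cup Z$ are covered by $2(j-1)$ vertices. Each vertex meets at most $n/50$ of these edges, so their number $E$ is at most $(j-1)n/25$. Put $d=\delta^0(G)$. Averaging the outdegrees in $W$, the indegrees in $Y$ and the total degrees in $Z$ gives
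\[
d\le\frac{|W|-1}2+|X|+\frac E{|W|},\qquad
d\le\frac{|Y|-1}2+|X|+\frac E{|Y|},\qquad
2d\le n-|Z|+\frac{2E}{|Z|}.
\]
Every class has at least $n/5$ vertices, so the sum of these inequalities yields
\[
4d\le\tfrac32(n-p-j)-1+\tfrac45(j-1)\le\tfrac32(n-p)-\tfrac52 .
\]
This contradicts $8d\ge3(n-p)-4$.\qed

\subsection{Proof of Lemma \ref{L-fill}}

Use Lemma~\ref{L-label}(i) to label $C$ with $j=|Z|-|X|-|M|\le p$. A \emph{window} is a subpath on $400$ vertices, all normal in $C$ and labeled $W$. By \eqref{E-sinks}, at most $3\xi n$ vertices are turns or have another label. So we may fix disjoint windows that cover all but $O(\xi n)$ vertices. We relabel them, keeping the label $W$ at their ends.

\step{Step 1: Cover $M$ and the bad vertices.}
Extend each edge of $M$, and each bad vertex outside $V(M)$, to a directed path on at most ten vertices that starts and ends at good vertices of $W$. To do so, take one non-special edge to a good vertex in each direction, using (P1), and then follow $WXYZW$ through good vertices. These $O(\eps n)$ paths can be chosen disjoint.

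Give each such path $P$ its own window, labeled
\[
WXYZ\,[P]\,XYZW\cdots W.
\]
The part $[P]$ is embedded onto $P$ and labeled by the classes of its images. Along $P$, the color of the ports changes from $0$ to $1$ at each vertex of $X$ and each edge of $M$, and changes back at each vertex of $Z$. Hence the labels $Z$ on $C$ now outnumber the labels $X$ by $j+|M|=|Z|-|X|$.

\step{Step 2: Match the class sizes.}
For any $w,x\in\{99,100,101\}$, a window can be labeled with $w$ labels $W$ and $x$ labels each of $X$ and $Z$. Indeed, take the walk that goes $90$ times around $WXYZW$. Insert five triangles $YZXY$ and $x-95$ triangles $WXZW$, and complete the walk with loops. The edges between $X$ and $Z$ in this labeling are disjoint, and there are at most $11$ of them.

There are $n/400-O(\eps n)$ unused windows, and only $O(\eps n)$ vertices lie outside them. So we can choose $w$ and $x$ for each unused window in such a way that $C$ has exactly $|W|$ labels $W$ and $|X|$ labels $X$. It then has exactly $|Z|$ labels $Z$ and $|Y|$ labels $Y$.

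\step{Step 3: Embed.}
All unused vertices of $G$ are good. The unembedded vertices labeled $W$ induce a union of paths, and none of them has an embedded neighbor. By Theorem~\ref{T-Kelly}, they can be embedded onto the unused vertices of $W$. Do the same for $Y$.

Next embed, one at a time, the at most $0.03n$ remaining edges of $C$ between labels $X$ and $Z$. At each step, at most $(0.03+O(\eps))n$ vertices in each of $X,Z$ are used or fail to be joined correctly to an embedded neighbor. These vertices meet at most $(0.015+O(\eps))n^2$ edges between $X$ and $Z$, so a suitable edge remains in either direction.

At least $n/5$ vertices labeled $X$ are left, and each has both neighbors embedded on good vertices of $W\cup Y$. Each of them can be placed on all but $O(\eps n)$ unused vertices of $X$, and each unused vertex of $X$ can receive all but $O(\eps n)$ of them. Hall's theorem therefore embeds them all. The same applies to $Z$.\qed

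\section{$C$ has many sinks}\label{S-many}

In this section we prove two theorems. In both, $G$ is an $n$-vertex oriented graph and $C$ is an oriented $n$-cycle that is not antidirected.

\begin{theorem}\label{T-many}
Let $1/n\ll\gamma\ll\eta\le t\le1/3$. Suppose that $p(C)\ge tn$ and $\delta^0(G)\ge(\psi(t)+\eta)n$. If $a(C)\le\gamma n$ or $B(G)$ is connected, then $G$ contains $C$.
\end{theorem}

\begin{theorem}\label{T-disc}
Let $1/n\ll c\ll\gamma\ll1$. Suppose that $B(G)$ is disconnected, $\delta^0(G)\ge(3/8-c)n$ and $\gamma n\le a(C)\le2\delta^0(G)+r$. Then $G$ contains $C$.
\end{theorem}

The next two subsections provide the ingredients for Theorem~\ref{T-many}.

\subsection{A fractional embedding}

\begin{lemma}\label{L-frac}
Let $\rho\ge1$, and let $R$ be a $k$-vertex oriented graph with $\delta^0(R)>3\rho k/(8\rho+1)$. Let $F$ be a union of disjoint oriented paths. Suppose that $F$ has a random labeling without $X$ in which the expected numbers $n_W,n_Y,n_Z$ of the labels satisfy $n_W,n_Y\le\rho n_Z$. Then there is a random homomorphism from $F$ to $R$ under which every vertex of $R$ has $|F|/k$ preimages in expectation.
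\end{lemma}

We derive this from a statement about weights. For $\phi:V(R)\to\mathbb R$, write $\phi(S)=\sum_{v\in S}\phi(v)$. The \emph{mean} of a directed cycle is the average weight of its vertices.

\begin{lemma}\label{L-weight}
Let $R$ be an oriented graph on a $k$-set $V$ with $\delta^0(R)=d>k/3$, and put $b=3d-k$. Suppose that $\phi(V)>0$ and that no directed cycle has positive mean. Then there are a number $0<\tau\le k-8d/3$, a vertex $z$, and directed cycles in $N^+(z)$ and $N^-(z)$ with means $\lambda^+$ and $\lambda^-$, such that
\[
\tau\phi(z)+(\tau+b)(\lambda^++\lambda^-)\ge\phi(V).
\]
\end{lemma}

\begin{proof}
Let $\pi^+(v)$ be the maximum weight of a directed walk ending at $v$, which is finite by assumption. Put $\pi^-(v)=\pi^+(v)-\phi(v)$. Then $\pi^+(u)\le\pi^-(v)$ for every edge $uv$. Let $s_1<\dots<s_q$ be the values taken by $\pi^+$ and $\pi^-$, and put $\omega_i=s_{i+1}-s_i$.

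At \emph{level} $i<q$, give the port $v^\pm$ color $0$ if $\pi^\pm(v)>s_i$, and color $1$ otherwise. The resulting partition $(W_i,X_i,Y_i,Z_i)$ has no edge from $W_i\cup Z_i$ to $Y_i\cup Z_i$. With $\Delta_i=|Z_i|-|X_i|$, we have
\begin{equation}\label{E-layer}
\phi(v)=\sum_i\omega_i\bigl(\mathbf 1_{Z_i}(v)-\mathbf 1_{X_i}(v)\bigr),\qquad \phi(V)=\sum_i\omega_i\Delta_i .
\end{equation}
Call a level $i$ \emph{active} if $Z_i\ne\emptyset$. Lemma~\ref{L-basic} applies to every active level. Let $\tau=\Delta_{i^*}$ be the largest $\Delta_i$. Then $0<\tau\le k-8d/3$ and $|X_{i^*}|\le k-2d-\tau$. Put $e_i=\Delta_i+b$.

\step{Step 1: Choose $z$.}
Let $h\le i^*\le j$ be active levels. The sets $Y_h$, $W_j$, $Z_h\cup Z_j$ and $X_h\cup X_j$ are pairwise disjoint, and $X_h\cap X_j\subseteq X_{i^*}$. So \eqref{E-basic} gives
\[
k\ge(2d-2|X_h|)+(2d-2|X_j|)+|Z_h\cup Z_j|+|X_h|+|X_j|-(k-2d-\tau),
\]
which rearranges to
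\begin{equation}\label{E-pair}
|Z_h\cap Z_j|\ge e_h+e_j+\tau .
\end{equation}
Choose $\theta$ uniformly from $(0,\tau)$. Let $j$ be the highest active level with $e_j>-\theta$, and let $h$ be the lowest active level with $e_h>\theta-\tau$. Then $h\le i^*\le j$, and by \eqref{E-pair} we may choose $z\in Z_h\cap Z_j$. This vertex lies in $Z_i$ for all $h\le i\le j$, and it lies in no $X_i$. Consequently
\begin{equation}\label{E-prob}
\tau\,\mathbb P(z\in Z_i)\ge\tau+\min\{e_i,0\}\qquad\text{for every active }i.
\end{equation}

\step{Step 2: Choose the cycles.}
Fix an outcome $z$. Let $i\ge i^*$ be active with $e_i>0$, so that $z\in Z_i$. The vertex $z$ has no neighbor in $Z_i$ and no inneighbor in $W_i$. Hence at most $k-2d-|Z_i|$ vertices of $W_i$ lie outside $N^+(z)$. Every vertex of $W_i\cup\{z\}$ has at least $d-|X_i|$ outneighbors in $W_i$. So $W_i\cap N^+(z)$ is nonempty and induces minimum outdegree at least
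\[
d-|X_i|-(k-2d-|Z_i|)=e_i .
\]
In particular, $N^+(z)$ contains a directed cycle. Let $\lambda^+$ be the largest mean of such a cycle. At least $e_i$ vertices of $W_i\cap N^+(z)$ have weight at most $\lambda^+$, since otherwise the remaining vertices would contain a directed cycle of larger mean.

The sets $W_i$ are nested and $e_i\le e_{i^*}=\tau+b$. So there is a set $U^+\subseteq W_{i^*}$ of $\tau+b$ vertices, each of weight at most $\lambda^+$, with $|U^+\cap W_i|\ge e_i$ for every active $i\ge i^*$. Symmetrically, let $\lambda^-$ be the largest mean of a directed cycle in $N^-(z)$. There is a set $U^-\subseteq Y_{i^*}$ of $\tau+b$ vertices, each of weight at most $\lambda^-$, with $|U^-\cap Y_i|\ge e_i$ for every active $i\le i^*$.

\step{Step 3: Sum over the levels.}
Put $U=U^+\cup U^-$. Note that $U^-\subseteq Y_i$ for $i\ge i^*$ and $U^+\subseteq W_i$ for $i\le i^*$. So for every active $i$,
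\[
\Delta_i+|U\cap X_i|\le\Delta_i+\tau+b-\max\{e_i,0\}=\tau+\min\{e_i,0\}.
\]
For the other levels, $\Delta_i+|U\cap X_i|\le0$ holds trivially. By \eqref{E-prob}, every level therefore satisfies
\[
\Delta_i+\mathbb E|U\cap X_i|\le\tau\,\mathbb P(z\in Z_i).
\]
Multiply by $\omega_i$ and sum. By \eqref{E-layer}, we obtain $\phi(V)-\mathbb E\phi(U)\le\tau\,\mathbb E\phi(z)$. As $\phi(U)\le(\tau+b)(\lambda^++\lambda^-)$, some outcome $z$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L-frac}}]
Suppose not, and put $V=V(R)$. By the separation theorem, there is a weighting $\phi$ such that every homomorphism $\varphi:F\to R$ has weight
\begin{equation}\label{E-sep}
\sum_{v\in V(F)}\phi(\varphi(v))<|F|\,\phi(V)/k .
\end{equation}
Adding a constant to $\phi$, we may assume that the largest mean of a directed cycle is $0$. Winding the paths of $F$ around such a cycle shows that $\phi(V)>0$. Apply Lemma~\ref{L-weight} with $d=\delta^0(R)>k/3$. Since $\tau\le k-8d/3$, we have
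\[
\frac{\tau+b}{\tau}\ge\frac d{3k-8d}\ge\rho,\qquad (1+2\rho)\tau\le3\tau+2b\le k .
\]
Take the random labeling of $F$. Map the vertices labeled $Z$ to $z$. Wind the paths labeled $W$ around the cycle in $N^+(z)$, and those labeled $Y$ around the cycle in $N^-(z)$. This is a homomorphism. As $\lambda^\pm\le0$, its expected weight is
\[
n_Z\phi(z)+n_W\lambda^++n_Y\lambda^-\ge\frac{n_Z}{\tau}\phi(V)\ge\frac{(1+2\rho)n_Z}{k}\phi(V)\ge\frac{|F|}{k}\phi(V),
\]
contrary to \eqref{E-sep}.
\end{proof}

\subsection{Connecting paths}

If an oriented path $P$ is to run from $u$ to $v$, then its first and last edges determine one port of $u$ and one port of $v$. We call these the \emph{end ports}.

\begin{lemma}\label{L-walk}
Let $R$ be a $k$-vertex oriented graph with $\delta^0(R)=d>k/3$, let $u,v\in V(R)$, and let $P=v_0\cdots v_m$ be an oriented path with $m\ge4k+8$. Suppose that $P$ has a normal vertex at distance at least $2$ from both ends, or that $P$ is antidirected and the end ports lie in the same component of $B(R)$. Then some homomorphism from $P$ to $R$ maps $v_0$ to $u$ and $v_m$ to $v$.
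\end{lemma}

\begin{proof}
In the antidirected case, take a path in $B(R)$ between the end ports and lengthen it by retracing an edge. In the other case, we may assume by symmetry that $v_j$ is normal for some $2k+4\le j\le m-2$.

Let $S_i$ be the set of possible images of $v_i$ when $v_0$ is mapped to $u$. Suppose that $S_m\ne V(R)$. Then $d\le|S_i|\le k-d$ for $0<i<m$, so both $S_i$ and its complement span an edge. Let $2\le i\le m-2$. We claim that
\begin{equation}\label{E-grow}
|S_{i-1}|<|S_i|<|S_{i+1}|\quad\text{if $v_i$ is normal.}
\end{equation}
By symmetry, assume that both edges at $v_i$ point forwards. The head of an edge inside $S_{i-1}$ lies in $S_{i-1}\cap S_i$, so its outneighbors lie in $S_i\cap S_{i+1}$. Thus the partition with $W\cup Z=S_i$ and $W\cup X=S_{i+1}$ has $|W|\ge d$, and Lemma~\ref{L-basic} gives $|S_{i+1}|>|S_i|$. The tail of an edge inside the complement of $S_{i+1}$ lies outside $S_i\cup S_{i+1}$, so its inneighbors lie outside $S_{i-1}\cup S_i$. Thus the partition defined by $S_{i-1}$ and $S_i$ has $|Y|\ge d$, and $|S_i|>|S_{i-1}|$. This proves \eqref{E-grow}.

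If $v_i$ is a turn, then $S_{i+1}\supseteq S_{i-1}$. So $|S_i|+|S_{i+1}|$ never decreases, and for some $2\le i\le2k+2$ the vertex $v_i$ is a turn with $S_{i+1}=S_{i-1}$. Then $S_{i-1}$ and $S_i$ are the two sides of a union of components of $B(R)$. The sets alternate between these two sides up to the next normal vertex $v_l$, where $l\le j$. Assume again that the edges at $v_l$ point forwards. The set $S_l$ contains a vertex of $S_{l-1}$ and, by \eqref{E-grow}, a vertex outside $S_{l-1}$. The outneighborhood of the first lies inside $S_l$, and that of the second lies outside $S_l$. Hence $|S_{l+1}|\ge2d>k-d$, a contradiction.
\end{proof}

\begin{lemma}\label{L-conn}
Let $G$ be an oriented graph, let $A\subseteq V(G)$, and let $1/|A|\ll\kappa\ll1/L\ll\eta$. Suppose that every vertex of $G$ has at least $(1/3+\eta/2)|A|$ inneighbors and at least as many outneighbors in $A$. Then $G$ has a coloring $\chi_A$ with the following property. Let $u\ne v$, let $|U|\le\kappa|A|$, and let $P$ be an oriented path with $m$ edges, where $L\le m\le\kappa|A|$. Suppose that
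\begin{enumerate}[label=\upshape(\alph*)]
\item $P$ has a normal vertex at distance at least $3$ from both ends, or
\item $P$ is antidirected and the end ports have the same color.
\end{enumerate}
Then at least $(\kappa|A|)^{m-1}$ copies of $P$ run from $u$ to $v$ with all inner vertices in $A\setminus U$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L-reg} to $G[A]$ with $\varrho=\eta/10$. This gives $R$ with $\delta^0(R)>k/3$ and $4k+10\le L$. Number the at most two components of $B(R)$ by $0$ and $1$. For each port $u^\pm$, fix a cluster $V_i$ at least a quarter of which lies in $N^\pm(u)$, and color $u^\pm$ by the component containing $V_i^\mp$. By Lemma~\ref{L-walk}, the interior of $P$ has a homomorphism to $R$ that starts and ends at the clusters fixed for the end ports. Now apply Lemma~\ref{L-greedy}.
\end{proof}

\subsection{Proof of Theorem \ref{T-many}}

Choose constants
\[
1/n\ll\gamma\ll1/K\ll\mu\ll\beta\ll\alpha\ll\kappa\ll1/L\ll\eta .
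\]
By Chernoff's bound, a random set $A$ of size $\mu n$ satisfies the hypothesis of Lemma~\ref{L-conn}. Fix such a set and its coloring $\chi_A$. Let $\chi$ be the coloring given by the same lemma for the set $V(G)$. Let $M$ be a set of vertex-disjoint edges that are special for $\chi_A$, chosen so that either $|M|=\lceil2n/K\rceil$, or $M$ is smaller and maximal.

\step{Step 1: Cut $C$.}
Apply Lemma~\ref{L-cut} with $K^2$ in place of $K$, and traverse $C$ from a vertex of $N$. Delete all vertices within distance $L$ of $N$. What is left of each short arc is a \emph{piece}. Along what is left of each long segment, choose as many \emph{standard pieces} as possible. These are subpaths on $K$ vertices that begin with a source, with consecutive ones at distance between $3L$ and $4L$.

A \emph{link} is the subpath from the last vertex of one piece to the first vertex of the next. There are at most $2n/K$ links, of total length $O(Ln/K)$. A link that contains a vertex of $N$ satisfies Lemma~\ref{L-conn}(a). Every other link is antidirected, joins two standard pieces, and has at least $3L$ edges.

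\step{Step 2: Choose absorbers.}
A \emph{cherry} is a path with two edges whose center is a sink or a source. A vertex \emph{fits} a cherry if it can replace the center, with the same directions of edges. A cherry is \emph{plain of color $i$} if the ports it uses at its two leaves both have $\chi$-color $i$.

Let $v\in V(G)$, and let $T$ be a set of at least $\eta n$ vertices. A \emph{$(v,T)$-absorber} is a sequence of $L$ disjoint plain cherries avoiding $v$, with centers $c_1,\dots,c_L$, such that $c_L\in T$ and $c_{i-1}$ fits the $i$th cherry for each $i$, where $c_0=v$. Replacing every $c_i$ by $c_{i-1}$ uses $v$ and releases a vertex of $T$.

Consider a path $c_0u_1c_1\cdots u_Lc_L$ in which the $u_i$ are alternately sinks and sources. By Lemma~\ref{L-conn}(a), at least $(\kappa n)^{2L}$ copies of it start at $v$ and end in $T$. For fixed $c_1,\dots,c_L$, let $m_i$ be the number of choices for $u_i$. At least $m_i^2/2$ ordered pairs of these choices have the same color at the relevant port. By the Cauchy--Schwarz inequality, there are at least $2^{-L}\kappa^{4L}n^{3L}-o(n^{3L})\ge\kappa^{5L}n^{3L}$ absorbers for $(v,T)$.

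Choose $\beta n$ sequences of $3L$ vertices independently and uniformly at random. In expectation, $O(L^2\beta^2n)$ of them meet another sequence or meet $A\cup V(M)$. Discard these, and also all sequences that are not absorbers. By Chernoff's and Markov's inequalities, we obtain at most $\beta n$ disjoint absorbers outside $A\cup V(M)$ with the following property.
\begin{itemize}
\item[$(*)$] For every $v$ and every set $T=N^+(u)\cap N^+(u')$ of size at least $\eta n$, at least $\beta^2n$ of them are $(v,T)$-absorbers.
\end{itemize}

Among any three vertices, two have at least $\eta n$ common outneighbors. So we can choose $3\mu n$ further disjoint pairs $u,u'$ outside $A\cup V(M)$ with $\chi(u^+)=\chi(u'^+)$ and $|N^+(u)\cap N^+(u')|\ge\eta n$. We treat each pair as a plain cherry whose center is a sink that is still missing. We call the missing center a \emph{hole}.

\step{Step 3: Place the cherries.}
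A piece with $q$ vertices is \emph{rich} if $q\ge K$ and it contains at least $\eta q/4$ sinks. As $\sigma(C)\ge\eta n/2$, the rich pieces cover at least $\eta n/5$ vertices. Choose disjoint families $\mathcal A_0,\mathcal A_1$ of rich pieces, each covering between $\alpha n$ and $2\alpha n$ vertices.

A turn is \emph{safe} if it is at distance more than $4$ from the ends of every segment with at least $L$ edges. A rich piece with $q$ vertices has $O(q/L)$ unsafe turns. So its interior contains $\eta q/(100L)$ safe sinks and as many safe sources, all at mutual distance at least $2L$. As $\beta\ll\alpha$, we can place all cherries of color $i$ at such positions in $\mathcal A_i$, for $i=0,1$.

Consider the subpath between the leaves of two consecutive cherries in a piece. If it fails Lemma~\ref{L-conn}(a), then by safety both cherries lie in one segment, so it satisfies (b) for $\chi$. We may therefore embed these subpaths disjointly, avoiding $A\cup V(M)$ and all cherries. Embed the rest of these pieces greedily, avoiding the same sets. Now the pieces in $\mathcal A_0\cup\mathcal A_1$ are embedded except for the holes.

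\step{Step 4: Embed the other pieces.}
Let $F$ be the union of the other pieces. Let $G'$ be obtained from $G$ by deleting $A\cup V(M)$ and all used vertices. Because of the holes, $|F|\le|G'|-\mu n$. Apply Lemma~\ref{L-reg} to $G'$ with $\varrho=\mu/2$, obtaining $R$ with $\delta^0(R)\ge(\psi(t)+\eta/2)k$.

Put $\rho_0=(1-t)/(2t)\ge1$ and $\rho=(1+\eta)\rho_0$. Since $\psi(t)=3\rho_0/(8\rho_0+1)$, we have $\delta^0(R)>3\rho k/(8\rho+1)$. Also $n\le(1+2\rho_0)p(C)$, so Lemma~\ref{L-label}(ii) applies with $\rho_0$. Restricting that labeling to $F$ loses $O(\alpha n)$ labels $Z$, and so gives $n_W,n_Y\le\rho n_Z$. Hence Lemma~\ref{L-frac} applies to $F$ and $R$.

Sample its random homomorphism independently for each piece. The pieces have bounded size, so by Hoeffding's inequality some outcome sends $|F|/k+o(n)$ vertices to each cluster. This is at most a $(1-\varrho)$-fraction of the cluster. Lemma~\ref{L-greedy} now embeds the pieces one after another.

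\step{Step 5: Embed the links and fill the holes.}
Call an antidirected link \emph{mismatched} if its end ports have different $\chi_A$-colors. One edge of $M$ repairs such a link. Indeed, one of two consecutive edges in the middle of the link can be mapped onto the special edge so that both remaining parts satisfy Lemma~\ref{L-conn}(b). If $|M|=\lceil2n/K\rceil$, we repair all mismatched links in this way.

Otherwise $G-V(M)$ has no special edge for $\chi_A$. The image of each standard piece then uses ports of only one color. This remains true across a hole, since its two leaves have a common outneighbor outside $V(M)$. All standard pieces are isomorphic, so we may permute their images, together with their cherries and holes, so that those of color $0$ come first. Now at most one link is mismatched, and we repair it if $M\ne\emptyset$.

If $M=\emptyset$ and a link is mismatched, then $B(G)$ is disconnected, so $a(C)\le\gamma n$. In this case discard the standard pieces that follow this link in its segment. This destroys at most $\gamma n$ absorbers, and it merges several links into one that contains a vertex of $N$.

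In all cases the links have total length $O(Ln/K)+\gamma n\ll\kappa|A|$. By Lemma~\ref{L-conn}, they can be embedded disjointly through $A\setminus V(M)$, apart from the edges of $M$ assigned to them.

Only the holes are now unembedded. There are at most $3\mu n$ of them, and equally many unused vertices of $G$. Pair them up. For an unused vertex $v$ and a hole with leaves $u,u'$, apply a fresh $(v,N^+(u)\cap N^+(u'))$-absorber and put the released vertex into the hole. This is possible by $(*)$, since $\beta^2n>\gamma n+3\mu n$.\qed

\subsection{Proof of Theorem \ref{T-disc}}

Choose $K$ with $c\ll1/K\ll\gamma$. Take the partition from Lemma~\ref{L-disc}, so that $a(C)+1\le n-|Y|$. Cut $C$ as in Lemma~\ref{L-cut}.

\step{Step 1: Color the long segments.}
Color them $0$ and $1$, and let $\ell_i$ be the total number of edges in those of color $i$. Choose the coloring so that $\ell_0-\ell_1$ is nonnegative and as small as possible. Then every long segment of color $0$ has at least $\ell_0-\ell_1$ edges. If there are two such segments, this gives $\ell_0\le2\ell_1$, and so $\ell_0\le2n/3$.

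Let $P$ be a longest segment of color $0$. If it has fewer than $\gamma^2n$ edges, interchange the colors of the long segments and let $P$ be a longest segment of $C$ instead. In either case, $P$ has color $0$ and its number $m$ of edges satisfies
\begin{equation}\label{E-bal}
m\ge\gamma^2n,\qquad -\gamma m\le\ell_0-\ell_1\le m .
\end{equation}
Moreover, $P$ is the only long segment of color $0$ or $\ell_0\le2n/3$. So at least $|Y|$ vertices lie in no long segment of color $0$. Let $Q$ be the path obtained from $C$ by deleting the inner vertices of $P$. Put $\ell=n-\ell_0-\ell_1$.

\step{Step 2: Label $Q$.}
For a parameter $s\in[0,1]$, use the following rules.
\begin{itemize}
\item In a long segment of color $0$ other than $P$, label the sources in the first half $Z$, the sinks in the second half $X$, and the other inner vertices $W$.
\item In a long segment of color $1$, label the sources in the first $(s/2)$-fraction $X$, the sinks in the last $(s/2)$-fraction $Z$, and the other inner vertices $Y$.
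\item Independently for each short arc, wind it around $WXYZW$ with probability $s$, and otherwise label it all $Y$.
\end{itemize}
These rules color all segments, and each vertex of $N$ takes the label determined by its two segments. Only $O(n/K)$ edges join labels $X$ and $Z$. By Hoeffding's inequality, in some outcome the numbers of labels on $Q$ are, up to an error $O(n/K)$,
\[
q_W=\frac{\ell_0-m}2+\frac{s\ell}4,\qquad
q_X=q_Z=\frac{\ell_0-m+s(\ell_1+\ell)}4,\qquad
q_Y=\Bigl(1-\frac s2\Bigr)\ell_1+\Bigl(1-\frac{3s}4\Bigr)\ell .
\]
By \eqref{E-bal}, $q_W,q_X,q_Z\le(n-m)/4$. For $s=1$ we have $q_Y\le(n+\gamma m)/4<|Y|+\gamma m$. Choose $s$ with $q_Y=|Y|+\gamma m$ if possible. Otherwise take $s=0$, in which case every vertex outside the long segments of color $0$ is labeled $Y$. In both cases, the number of labels $Y$ lies between $|Y|$ and $|Y|+2\gamma m$.

We reduce this number to $|Y|$ in unit steps. Let $v$ be the first vertex of $Q$ labeled $Y$. It is not an end of $Q$. If $v$ is a turn, give its free port color $0$. If $v$ is normal, give the segment just before it color $0$. Either step removes exactly one label $Y$. Initially, any three consecutive inner vertices of a segment of color $1$ included a label $Y$. So the whole process changes only $O(\gamma m)$ labels.

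\step{Step 3: Embed $Q$.}
For $J\in\{W,X,Z\}$, choose a random set $J_Q\subseteq J$ whose size exceeds the number of labels $J$ by $\sqrt\gamma m$. By Chernoff's bound, we may assume that every vertex has the expected number of inneighbors and outneighbors in $J_Q$, up to $o(n)$. By Lemma~\ref{L-disc} and Theorem~\ref{T-Kelly}, we can embed the vertices labeled $Y$ onto $Y$, and those labeled $W$ into $W_Q$.

Next embed, in order along $Q$, the $O(\gamma m)$ vertices that lie on edges between labels $X$ and $Z$. Each has at most one previously embedded neighbor in $X\cup Z$, so it has at least $\sqrt\gamma m/2-O(\gamma m)>0$ available images in $X_Q$ or $Z_Q$. Finally embed the other vertices labeled $X$ or $Z$. Their neighbors lie in $W\cup Y$ and exclude only $O(cn)$ of the at least $\sqrt\gamma m$ unused vertices.

\step{Step 4: Embed $P$.}
Let $W',X',Z'$ consist of the vertices of $W,X,Z$ that are not used by inner vertices of $Q$. Together they have $m+1$ vertices. All estimates in this step hold up to an error $O(\sqrt\gamma m)$. We have $|W'|=w$ and $|X'|=|Z'|=x$, where $w+2x=m$ and $w,x\ge m/4$. Each $J'$ differs from $J\setminus J_Q$ by at most this error, so the degree proportions of Lemma~\ref{L-disc} hold in these sets.

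Split $W'$ randomly into $W^+$ and $W^-$, so that $|Z'\cup W^+|$ is the number of vertices of $P$ that are tails of its edges. As $P$ has color $0$, we can arrange that the image of an end of $P$ lies in $Z'\cup W^+$ if it is a tail, and in $X'\cup W^-$ if it is a head. Consider the bipartite graph of edges from $Z'\cup W^+$ to $X'\cup W^-$. Its classes have size $m/2$. The vertices of $X'\cup Z'$ have degree $w/2+x/2=m/4+w/4$, and those of $W'$ have degree $x+w/4=m/4+x/2$. By Lemma~\ref{L-MM}, a Hamilton path joins the two prescribed ends. This path is a copy of $P$, and it completes the embedding of $C$.\qed

\section{Proofs of the main results}\label{S-main}

\begin{proof}[\textbf{Proof of Theorem \ref{T-exact}}]
The lower bound is Proposition~\ref{P-lower}(i). For the upper bound, choose $1/n\ll c\ll\gamma\ll\eta\ll\xi\ll1$, so that $\psi(\xi)+\eta\le3/8-2c$. It suffices to find $C$ in every $G$ with $\delta^0(G)\ge\max\{g(C),(3/8-2c)n\}$.

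If $C$ is antidirected, then $g(C)=\lceil(3n-1)/8\rceil$ and Theorem~\ref{T-WWZ} applies. Assume that it is not. If $p(C)\le\xi n$, use Theorem~\ref{T-few}. Otherwise Theorem~\ref{T-many} applies with $t=\xi$, unless $a(C)>\gamma n$ and $B(G)$ is disconnected. In this last case, $\delta^0(G)<(3n-1)/8$ by Lemma~\ref{L-disc}. So $\delta^0(G)\ge g(C)$ implies $a(C)\le2\delta^0(G)+r$, and Theorem~\ref{T-disc} applies with $2c$ in place of $c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-asym}}]
We may assume that $\eta$ is small. If $t\ge\eta/2$, apply Theorem~\ref{T-many} with $\eta/2$ in place of $\eta$. Otherwise $\psi(t)\ge3/8-t/6\ge3/8-\eta/12$, and Theorem~\ref{T-Kelly} suffices.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C-random}}]
In a uniformly random orientation, the expected number of segments with $e<n-1$ edges is $2^{-e-1}n$. So $a(C)=O(\log n)$ with high probability, and
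\[
\mathbb E\,p(C)=n\sum_{e\ge1}\lfloor e/2\rfloor2^{-e-1}+o(n)=n/3+o(n).
\]
Reversing one edge changes the matching number of $B(C)$, and hence $p(C)$, by at most one. By Azuma's inequality, $p(C)=n/3+o(n)$ with high probability. Now apply Theorem~\ref{T-asym} with $t$ tending to $1/3$, together with Proposition~\ref{P-lower}(i).
\end{proof}

\section{Concluding remarks}\label{S-rem}

We have not determined $f(C)$ for every orientation. The constant $c$ in Theorem~\ref{T-exact} is small, and we have not computed it. For cycles with $a(C)=o(n)$ and $p(C)=tn$, where $t\le1/3$, our bounds give
\[
\max\left\{\frac13,\frac{3(1-t)}8\right\}-o(1)\le\frac{f(C)}n\le\frac{3(1-t)}{8-6t}+o(1).
\]
The lower bound is the truth for small $t$ and for $t=1/3$, but by Proposition~\ref{P-lower}(ii) it is not always the truth for $t=1/7$.

\begin{problem}
Determine the least $t_0$ such that $f(C)=(1/3+o(1))n$ whenever $a(C)=o(n)$ and $p(C)\ge t_0n$. Our results give $1/7\le t_0\le1/3$.
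\end{problem}

\begin{problem}
Is $f(C)=n/3+O(1)$ for almost all orientations $C$?
\end{problem}

\appendix

\section{Proof of Proposition \ref{P-lower}}

A cycle $C$ has at most one homomorphism to the directed triangle, up to rotation. So $C$ spans the blow-up of the triangle for at most one multiset of class sizes. At least two multisets with sum $n$ have all sizes at least $\lfloor n/3\rfloor-1$. Hence $f(C)\ge\lfloor n/3\rfloor$.

Now let $d$ be an integer with $d\ge\lfloor n/3\rfloor$ and $8d\le3n-2$. We describe two oriented graphs with minimum semidegree at least $d$. They are variants of the constructions in \cite{H,KKO} and in \cite{Kelly,WWZ}, respectively. Both contain all edges from $W$ to $X$, from $X$ to $Y$, from $Y$ to $Z$ and from $Z$ to $W$. In both, $W$ and $Y$ induce tournaments that are as regular as possible.

\step{The graph $G_1$.}
Put $x=\lceil(2d+2)/3\rceil$ and
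\[
|X|=x,\qquad |Z|=n-2d\ge x,\qquad |W|=\lfloor d-x/2\rfloor,\qquad |Y|=\lceil d-x/2\rceil .
\]
Split $X$ into $X_1$ and $X_2$ of sizes $d-|W|$ and $d-|Y|$. Add all edges from $Z$ to $X_1$, from $X_1$ to $X_2$ and from $X_2$ to $Z$. The vertices of $X\cup Z$ have indegree and outdegree at least $d$. So do those of $W\cup Y$, since $|W|\ge2(d-x)+1$.

All outneighbors of $W\cup Z$ lie in $W\cup X$. Hence a matching of $B(G_1)$ has at most $n-|Z|+|X|=\lceil(8d+2)/3\rceil$ edges. If $8d\le3(n-p(C))-5$, this is less than $n-p(C)$, so $G_1$ does not contain $C$.

\step{The graph $G_2$.}
Put
\[
|W|=n-2d-1-r,\qquad |Y|=n-2d-1,\qquad |X|=|Z|=x=d-(|W|-1)/2 ,
\]
noting that $|W|$ is odd. Decompose the complete bipartite graph between $X$ and $Z$ into $x$ perfect matchings. Direct $\lceil x/2\rceil$ of them from $Z$ to $X$, and the others from $X$ to $Z$. The vertices of $W\cup Y$ have indegree and outdegree at least $d$. For a vertex of $X\cup Z$, these two degrees differ by at most one and sum to $n-x$. By parity $8d\le3n-2-r$, which gives $n-x\ge2d$.

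There are no special edges, so every antidirected path misses $W$ or $Y$ and has at most $2d+1+r$ vertices. Hence $G_2$ does not contain $C$ if $2d<a(C)-r$.

\medskip
If $g(C)>\lfloor n/3\rfloor$, then for $d=g(C)-1$ one of $G_1,G_2$ does not contain $C$. This proves (i).

For (ii), note that $p(C)=n/7$ and $a(C)=2$, which gives the value of $g(C)$. Take $G_1$ with $d=\lfloor33n/98\rfloor-1$. Give weight $2$ to the vertices of $Z$, weight $-1$ to those of $X$, and weight $0$ to the others. The total weight is at least $2n-14d/3-4/3>3n/7$.

On a directed path of $G_1$, any two vertices of $Z$ are at distance at least $3$ and have a vertex of $X$ between them. So a directed path with seven edges has at most three vertices in $Z$, and if it has three, then one of them is an end. If its two ends are counted with half their weight, such a path therefore has weight at most $3$. A copy of $C$ would consist of $n/7$ such paths, and so would have weight at most $3n/7$. Hence $G_1$ does not contain $C$.\qed

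\end{document}
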